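\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Proof}{\medskip\noindent\emph{Proof: }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\qb}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}

\begin{document}
\title[Demazure flags of type $A_2^{(2)}$]{Fermionic expressions for Demazure flags of type $A_2^{(2)}$ at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a fermionic expression for the graded multiplicity of every
level $m$ Demazure module in every stable Demazure module of lower level,
for the hyperspecial current algebra of type $A_2^{(2)}$.
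Closed expressions were previously known for $m\le3$, through the work of
Biswal, Chari and Kus. They conjectured that hypergeometric series also
appear at higher levels, and our expression shows that they do.
The proof writes each Demazure character as one ordered monomial in the
generators of a quantum $Q$-system, with exponents that alternate in sign.
Monomials of the same kind form the dual basis.
For consecutive levels, we also express the multiplicities as generating
functions of half-lattice paths.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Demazure flags for current algebras}

A natural way to compare Demazure modules of different levels is to filter
one of them by modules of the other level \cite{Joseph,Naoi}.
Such a filtration is called a Demazure flag, or an excellent filtration.
When the modules are stable under a current algebra, the multiplicities in
the flag are polynomials in a grading variable $q$.
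For $\mathfrak{sl}_2[t]$, these polynomials have been related to Chebyshev
polynomials, mock theta functions and Dyck paths \cite{CSSW,BCSV,BK}.

The other affine algebra of rank one is $A_2^{(2)}$.
Biswal, Chari and Kus \cite{BCK} proved that its stable Demazure modules have
flags of every higher level, and they determined the multiplicities for flags
of levels two and three. The results involve hypergeometric series and
Carlitz's $q$-Fibonacci polynomials. They conjectured that hypergeometric
series appear again at higher levels, but left those levels open
(see also the survey \cite{BCKV}).

The purpose of this article is to determine the multiplicities for all levels
and all weights. Each is given by one manifestly positive sum of products of
$q$-binomials, that is, by a fermionic expression.

\subsection{The multiplicity problem}

Let $\alpha_0,\alpha_1$ be the simple roots of $A_2^{(2)}$, labelled so that
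$\langle\alpha_1,\alpha_0^\vee\rangle=-4$ and
$\langle\alpha_0,\alpha_1^\vee\rangle=-1$.
Let $\Lambda_0$ be the fundamental weight of level one, and set
\[
\omega=\tfrac12\alpha_1,\qquad \delta=2\alpha_0+\alpha_1,\qquad
z=e^{\omega},\qquad q=e^{\delta/2}.
\]
For $m\ge1$ and $n\ge0$, the weight $m\Lambda_0-n\omega$ is extremal in an
integrable highest weight module of level $m$.
The Demazure module $D(m,n)$ is generated from the corresponding extremal
vector by the Borel subalgebra. It is stable under the $\mathfrak{sl}_2$
attached to $\alpha_1$, and thus under the hyperspecial current algebra.
We write its character as $e^{m\Lambda_0}\chi_{m,n}(z;q)$.
The power of $q$ then records the coefficient of $\alpha_0$; other
normalisations of the grading only rescale $q$.

It is proved in \cite{BCK} that, for $\ell\le m$, the module $D(\ell,s)$ has a
filtration whose sections are grade shifts of the modules $D(m,n)$.
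The graded multiplicities therefore satisfy
\begin{equation}\label{Eq:Def}
\chi_{\ell,s}=\sum_{n\ge0}\,[D(\ell,s):D(m,n)]_q\;\chi_{m,n}.
\end{equation}
This determines them, because $\chi_{m,n}$ has degree $n$ in $z$.
They are collected in the series
\[
G^{\ell\to m}_n(w)=\sum_{k\ge0}\,[D(\ell,n+k):D(m,n)]_q\,w^k .
\]
We also use the weighted series $\overline G^{\,\ell\to m}_n(w)$, in which each
non-zero coefficient of $G^{\ell\to m}_n(w)$ is divided by its lowest power of $q$.

\subsection{Fermionic expressions at all levels}

All $q$-binomials in this article have base $q^2$.
For $P\in\ZZ$ and $\nu\ge0$, set
\begin{equation}\label{Eq:Bin}
\qb{P+\nu}{\nu}=\prod_{a=1}^{\nu}\frac{1-q^{2P+2a}}{1-q^{2a}},
\qquad
\qb{P+\nu}{\nu}'=
\begin{cases}\qb{P+\nu}{\nu}&\text{if $P\ge-1$,}\\ 0&\text{if $P\le-2$.}\end{cases}
\end{equation}
When $P=-1$, both are $1$ for $\nu=0$ and $0$ for $\nu>0$.
Thus the primed symbol, which is the modified $q$-binomial used in \cite{BMW},
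has non-negative coefficients. We write $a^+=\max(a,0)$.

\begin{theorem}\label{Thm:Main}
Let $1\le\ell<m$ and $s,n\ge0$. Write $s=\ell s_1+s_0$ and $n=mn_1+n_0$ with
$0\le s_0<\ell$ and $0\le n_0<m$. For $1\le i<m$, set
\begin{align*}
\lambda_i&=s_1\min(i,\ell)
 +\min\Bigl(i,\ \Bigl\lfloor\frac{i+(2s_0-\ell)^+}{2}\Bigr\rfloor,\ s_0\Bigr),\\
\tau_i&=n_1i
 +\max\Bigl(0,\ \Bigl\lceil\frac{i-(m-1-2n_0)^+}{2}\Bigr\rceil,\ i+n_0+1-m\Bigr).
\end{align*}
Then
\begin{equation}\label{Eq:Main}
\begin{gathered}
[D(\ell,s):D(m,n)]_q=\sum_{\nu}
q^{\sum_{i,j}\min(i,j)\nu_i\nu_j+2\sum_i\tau_i\nu_i}
\prod_{i=1}^{m-1}\qb{P_i+\nu_i}{\nu_i}',\\
\text{where}\quad P_i=\lambda_i-\tau_i-\sum_{j=1}^{m-1}\min(i,j)\nu_j .
\end{gathered}
\end{equation}
The sum is over all $\nu\in\ZZ_{\ge0}^{m-1}$ with $\sum_i i\nu_i=s-n$.
\end{theorem}

By a \emph{hypergeometric series of depth $d$} we mean a sum, over the integer
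points of a rational polyhedron in $\mathbb R^d$, of terms $w^kq^E$ times a
product of $q$-binomials. Here $k$ and the entries of the $q$-binomials are
affine-linear in the summation variables, and $E$ is at most quadratic.

\begin{corollary}\label{Cor:Hyp}
For $1\le\ell<m$ and $n\ge0$, both $G^{\ell\to m}_n(w)$ and
$\overline G^{\,\ell\to m}_n(w)$ are finite sums of hypergeometric series of
depth at most $m-1$. In particular,
\begin{equation}\label{Eq:One}
G^{1\to m}_n(w)=\sum_{\nu\in\ZZ_{\ge0}^{m-1}}\ \prod_{i=1}^{m-1}
w^{N_i}q^{N_i^2+2\tau_i\nu_i}\qb{n-\tau_i+N_i+N_{i+2}+\dots+N_{m-1}}{\nu_i},
\end{equation}
where $N_i=\nu_i+\dots+\nu_{m-1}$.
\end{corollary}

\subsection{Remarks on these expressions}

(1). For $m=2$, the sum \eqref{Eq:Main} has one term:
\[
[D(1,n+k):D(2,n)]_q=q^{k(k+n+n_0)}\qb{n_1+k}{k}.
\]
For $m=3$, \eqref{Eq:One} and the $q$-binomial theorem give
$G^{1\to3}_0(1)=\sum_{N\ge0}q^{N^2}(-q;q^2)_N$, which is Ramanujan's fifth
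order mock theta function $\phi_0(q)$. These levels are covered by \cite{BCK}.
The simplest new series is
\[
G^{1\to4}_0(w)=\sum_{N_1\ge N_2\ge N_3\ge0}
w^{N_1+N_2+N_3}q^{N_1^2+N_2^2+N_3^2}\qb{N_1+N_3}{N_1-N_2}\qb{N_2}{N_3}.
\]

(2). Terms with $P_i=-1$ cannot be omitted. For example,
$\chi_{3,2}=\chi_{4,2}+q\chi_{4,1}$. The coefficient $q$ comes from
$\nu=(1,0,0)$, for which $(P_1,P_2,P_3)=(0,-1,0)$.

(3). The residues $s_0$ and $n_0$ enter through terms that grow only at every
second value of $i$. This reflects the alternating exponents found in
Section~\ref{Sec:Alt}.

(4). If $2n\le m$, then $D(m,n)$ is the irreducible $\mathfrak{sl}_2$-module of
highest weight $n$. Hence any $m>\max(\ell,2s)$ in \eqref{Eq:Main} gives the
graded $\mathfrak{sl}_2$-decomposition of $D(\ell,s)$.

\subsection{Relation to earlier work}

Fermionic sums of type $A_2^{(2)}$, with and without a restriction on the $P_i$,
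were introduced in \cite{HKOTT} for tensor products of Kirillov--Reshetikhin
modules. The link between twisted $Q$-systems and Demazure modules is
developed in \cite{KV}.

Two of our tools come from work of Di Francesco and Kedem.
They realised quantum $Q$-systems by difference operators \cite{DK3}, and
Lemma~\ref{Lem:Q} is a rank one relation of that kind.
They also used polynomiality to show that restricted and unrestricted sums
agree \cite{DK1,DK2}. Lin \cite{Lin} extended that method to twisted types other
than $A_{2r}^{(2)}$, and Lemma~\ref{Lem:NM} is a version of it.
We prove both lemmas directly.
The additional ingredient is that the quantum $Q$-system reaches \emph{all} the
characters $\chi_{m,n}$, and also their duals, once negative exponents are admitted.

For $\mathfrak{sl}_2[t]$, recent accounts of flag multiplicities are
\cite{Biswal,BOZ}. Our path formula in Section~\ref{Sec:Paths} is a twisted
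counterpart of the Dyck path formula of \cite{BK}.

\subsection{Plan of the article}

Section~\ref{Sec:Mon} expresses the Demazure characters as ordered monomials.
Section~\ref{Sec:N} introduces an unrestricted sum and shows that it defines a
linear functional on these monomials.
Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Hyp} are proved in
Section~\ref{Sec:Proof}. Consecutive levels are treated by paths in
Section~\ref{Sec:Paths}. The operator relations are verified in the Appendix.

\section{Demazure characters as ordered monomials}\label{Sec:Mon}

\subsection{Demazure operators}

Put $t=q^{-1}$. On elements $e^{m\Lambda_0}f(z)$, the Demazure operators
$(1-e^{-\alpha_i})^{-1}(1-e^{-\alpha_i}s_i)$ act through
\[
\pi_0^{(m)}f=\frac{f(z)-(tz)^{m+1}f(q^2/z)}{1-tz},\qquad
\pi_1f=\frac{f(z)}{1-z^{-2}}+\frac{f(1/z)}{1-z^2}.
\]
Substitution gives
\begin{equation}\label{Eq:Leib}
\pi_0^{(m-1)}f=\pi_0^{(m)}(tzf)+f,\qquad \pi_1(zf)=z^{-1}\pi_1f+zf .
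\end{equation}
We call $f$ symmetric if $f(z)=f(1/z)$; then $\pi_1f=f$.
Let $V_j=\pi_1z^j=z^j+z^{j-2}+\dots+z^{-j}$ for $j\ge0$, and $V_{-1}=0$.
For $0\le u\le v$ with $u\equiv v\pmod 2$, set
\[
S_{u,v}=\sum_{i=0}^{u}q^iV_{(u+v)/2-i}.
\]

We use the Demazure character formula \cite{Kumar,Mathieu} in the following form.
If $\mu$ is an extremal weight with $\langle\mu,\alpha_i^\vee\rangle\ge0$, then the
$i$th Demazure operator sends the character of the Demazure module of $\mu$ to
that of $s_i\mu$. Now
\[
\langle m\Lambda_0+j\omega,\alpha_0^\vee\rangle=m-2j,\qquad
s_0(m\Lambda_0+j\omega)=m\Lambda_0+(m-j)\omega-\tfrac12(m-2j)\delta .
\]
For $0\le2j\le m$, the weight $m\Lambda_0+j\omega$ is dominant, and we obtain
\begin{equation}\label{Eq:Small}
\chi_{m,j}=V_j=S_{0,2j},\qquad
\chi_{m,m-j}=q^{m-2j}\pi_1\pi_0^{(m)}z^j=S_{m-2j,m}.
\end{equation}
Taking $j=-n$ instead gives
\begin{equation}\label{Eq:Step}
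\chi_{m,n+m}=q^{m+2n}\,\pi_1\pi_0^{(m)}\chi_{m,n}\qquad(n\ge0).
\end{equation}

\subsection{The quantum $Q$-system}

Let $\FF=\mathbb Q(q)((z^{-1}))$, and let $\Gamma f(z)=f(t^2z)$.
For $m\ge0$, define the operator
\[
T_m=\sA_m(z)\Gamma+\sB(z)+\sA_m(1/z)\Gamma^{-1}
\]
on $\FF$, where
\[
\sA_m(z)=\frac{-(tz)^{m+1}}{(1-tz)(1-z^{-2})},\qquad
\sB(z)=\pi_1\frac1{1-tz}=\frac1{(1-tz)(1-t/z)} .
\]
On symmetric Laurent polynomials, $T_m$ coincides with $\pi_1\pi_0^{(m)}$.
Hence it preserves them, and $T_0\cdot1=1$.

As $z\to\infty$, we have $\sA_m(z)\sim(tz)^m$, while the other two coefficients
have negative degree. Thus $T_m$ sends a monic series of degree $d$ to
$t^{m+2d}$ times a monic series of degree $m+d$.
In particular, $T_m$ is invertible on $\FF$.

\begin{lemma}\label{Lem:Q}
For $m\ge1$,
\[
T_{m-1}T_m=t^2\,T_mT_{m-1},\qquad T_m^2=t^2\,T_{m+1}T_{m-1}+T_m .
\]
\end{lemma}

This is proved in the Appendix.

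\subsection{Ordered monomials}

Let $\LL$ be the free abelian group on $e_1,e_2,\dots$, and put $e_0=0$.
For $x=\sum x_ie_i$ and $y=\sum y_ie_i$, set
\[
|x|=\sum_i ix_i,\qquad (x,y)=\sum_{i,j}\min(i,j)x_iy_j,\qquad
x^{\le k}=\sum_{i\le k}x_ie_i .
\]
We say that $x$ has \emph{height at most $k$} if $x=x^{\le k}$.
The vectors $\beta_i=2e_i-e_{i-1}-e_{i+1}$, for $i\ge1$, satisfy
$(x,\beta_i)=x_i$. They generate the subgroup $\{x:|x|=0\}$, since
$e_i\equiv ie_1$ modulo their span.

For $x\in\LL$, define
\[
F(x)=q^{(x,x)}\cdots T_3^{x_3}T_2^{x_2}T_1^{x_1}\cdot1\ \in\FF .
\]
For any $k\in\ZZ$, the operator $T_i^k$ multiplies the leading coefficient of a
series of degree $d$ by $t^{ik^2+2dk}$. Hence $F(x)$ is monic of degree $|x|$.

\begin{lemma}\label{Lem:Rec}
For all $x\in\LL$ and $i\ge1$,
\begin{equation}\label{Eq:Rec}
F(x)=F(x-\beta_i)+q^{2(x,e_i)-i}F(x-e_i).
\end{equation}
\end{lemma}

\Proof
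Write $T_i^{x_i}=T_i^{x_i-2}(t^2T_{i+1}T_{i-1}+T_i)$, and commute $T_{i+1}$ to the
left of $T_i^{x_i-2}$. If $i=1$, also use $T_0\cdot1=1$.
The first term gives a multiple of $F(x-\beta_i)$, and leading coefficients show
that the multiple is $1$. The second gives $F(x-e_i)$ times $q$ to the power
$(x,x)-(x-e_i,x-e_i)=2(x,e_i)-i$.
\cqfd

\subsection{Alternating vectors}\label{Sec:Alt}

For $0\le u\le v$ with $u\equiv v\pmod2$, let
\[
\theta_{u,v}=e_u-e_{u+1}+e_{u+2}-\dots+e_v .
\]
Then $|\theta_{u,v}|=\frac12(u+v)$. Summing the differences
$(\theta_{u,v},e_{i+1}-e_i)$ gives
\begin{equation}\label{Eq:Pair}
(\theta_{u,v},e_i)=\min\bigl(i,\ \lfloor\tfrac12(u+i)\rfloor,\ \tfrac12(u+v)\bigr).
\end{equation}

\begin{lemma}\label{Lem:Alt}
We have $F(\theta_{u,v})=S_{u,v}$. Moreover, if $v\ge u+2$ then
\begin{equation}\label{Eq:Alt}
T_{v-1}S_{u,v}=t\,T_vS_{u,v-2}.
\end{equation}
\end{lemma}

\Proof
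Let $v=u+2j$ with $j\ge1$, and put $g=z^{j-1}(1+tz+\dots+(tz)^u)$. Then
\[
\pi_1g=t^uS_{u,v-2},\qquad \pi_1(zg)=t^uS_{u,v},\qquad g(q^2/z)=(tz)^{2-v}g(z).
\]
The last equality gives $t\,\pi_0^{(v)}(z^2g)=-zg$.
With $f=\pi_1(zg)$, the two identities \eqref{Eq:Leib} now yield
\[
\pi_0^{(v-1)}f=\pi_0^{(v)}(t\,\pi_1g+tz^2g)+f=t\,\pi_0^{(v)}\pi_1g-zg+f .
\]
On applying $\pi_1$, the last two terms cancel. This proves \eqref{Eq:Alt}.

For $v=u$, we have $F(e_u)=q^uT_u\cdot1=S_{u,u}$.
For $v\ge u+2$, Lemma~\ref{Lem:Q} shows that $F(\theta_{u,v})$ is proportional to
$T_{v-1}^{-1}T_vF(\theta_{u,v-2})$. By induction and \eqref{Eq:Alt}, it is
proportional to $S_{u,v}$. Both are monic, so they are equal.
\cqfd

For $0\le r\le m$, let $\theta(m,r)$ denote $\theta_{u,v}$ with $u=(2r-m)^+$ and
$v=\min(2r,m)$, so that $|\theta(m,r)|=r$.
For $n=mn_1+n_0$ with $0\le n_0<m$, define
\begin{equation}\label{Eq:KS}
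\kappa(m,n)=\theta(m,n_0)+n_1e_m,\qquad
\sigma(m,n)=\theta(m-1,m-1-n_0)-(n_1+1)e_m .
\end{equation}
Then $|\kappa(m,n)|=n$ and $|\sigma(m,n)|=-n-1$.
Equations \eqref{Eq:Small} and \eqref{Eq:Step}, with Lemma~\ref{Lem:Alt}, give
\begin{equation}\label{Eq:Mono}
\chi_{m,n}=F(\kappa(m,n)).
\end{equation}
The vectors $\sigma(m,n)$ will describe the dual basis.

Call $x\in\LL$ \emph{admissible} if $x=\theta_{u,v}+\sum_{i\ge v}c_ie_i$ for some
$u,v$ and some integers $c_i\ge0$. Each $\kappa(m,n)$ is admissible.

\begin{lemma}\label{Lem:Adm}
Let $x$ be admissible and $k\ge1$. Then:
\begin{enumerate}
\item $F(x)$ is a symmetric Laurent polynomial;
\item $x_k\ge-1$, and if $x_k=-1$ then $x_{k+1}\ge1$;
\item for integers $a,b\ge0$, the vector $x^{\le k}+ae_k+be_{k+1}$ is admissible,
except possibly when $x_k=-1$ and $a=b=0$.
\end{enumerate}
\end{lemma}

\Proof
Up to a scalar, $F(x)$ is obtained from $S_{u,v}$ by applying non-negative powers
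of the $T_i$. This gives (1), and (2) is clear.
If $x_k\ge0$, then $x^{\le k}$ is admissible of height at most $k$, and (3) follows.
If $x_k=-1$, then $x^{\le k}=\theta_{u,k-1}-e_k$.
The vector in (3) is then $\theta_{u,k-1}+(a-1)e_k+be_{k+1}$ if $a\ge1$, and
$\theta_{u,k+1}+(b-1)e_{k+1}$ if $a=0$ and $b\ge1$.
\cqfd

\section{Unrestricted sums}\label{Sec:N}

\subsection{Definition and recurrences}

For $x,y\in\LL$, define
\begin{equation}\label{Eq:N}
N(x,y)=\sum_{\nu}q^{(\nu,\nu)-2(\nu,y)}\prod_{i\ge1}\qb{P_i+\nu_i}{\nu_i},
\qquad P_i=(x+y-\nu,e_i).
\end{equation}
The sum is over the $\nu\in\LL$ with non-negative entries and $|\nu|=|x|+|y|+1$,
so it is finite. The $q$-binomials are unprimed, and the terms may have either sign.
Let $M(x,y)$ be the same sum with primed $q$-binomials, that is, the sum of the
terms in which every $P_i\ge-1$.

\begin{lemma}\label{Lem:Supp}
Suppose that $x+y$ has height at most $m$. Then:
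\begin{enumerate}
\item only vectors $\nu$ of height at most $m-1$ contribute to \eqref{Eq:N};
\item for $c\in\ZZ$, $N(x+ce_m,y-ce_m)$ is $N(x,y)$ times a power of $q$.
\end{enumerate}
\end{lemma}

\Proof
Let $h$ be maximal with $\nu_h>0$. If $h\ge m$, then $P_h=|x+y|-|\nu|=-1$, and the
$h$th $q$-binomial vanishes. This gives (1).
The shift in (2) leaves each $P_i$ unchanged, and adds the constant
$2c(\nu,e_m)=2c|\nu|$ to the exponent.
\cqfd

\begin{lemma}\label{Lem:NRec}
For all $x,y\in\LL$ and $i\ge1$,
\begin{align*}
N(x,y)&=N(x-\beta_i,y)+q^{2(x,e_i)-i}N(x-e_i,y),\\
N(x,y)&=N(x,y-\beta_i)+q^{i-2(y,e_i)}N(x,y-e_i).
\end{align*}
\end{lemma}

\Proof
With the convention that a $q$-binomial with negative lower entry is zero,
\[
\qb{P+\nu}{\nu}=\qb{P-1+\nu}{\nu}+q^{2P}\qb{P+\nu-1}{\nu-1}
=q^{2\nu}\qb{P-1+\nu}{\nu}+\qb{P+\nu-1}{\nu-1}
\]
for all $P\in\ZZ$ and $\nu\ge0$. Apply these to the $i$th factor of \eqref{Eq:N},
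and write $E(\nu,y)=(\nu,\nu)-2(\nu,y)$.
Subtracting $\beta_i$ from $x$ or $y$ lowers $P_i$ by one and fixes the other $P_j$.
Subtracting $e_i$ from $\nu$, and also from $x$ or $y$, fixes every $P_j$.
It remains to compare exponents:
\begin{align*}
E(\nu,y)+2P_i&=E(\nu-e_i,y)+2(x,e_i)-i,\\
E(\nu,y)+2\nu_i&=E(\nu,y-\beta_i),\\
E(\nu,y)&=E(\nu-e_i,y-e_i)+i-2(y,e_i).
\end{align*}
The first of these gives the first recurrence, and the other two give the second.
\cqfd

\subsection{Linear functionals and vanishing}

\begin{lemma}\label{Lem:Fun}
Suppose that $\varphi:\LL\to\mathbb Q(q)$ satisfies the recurrence \eqref{Eq:Rec},
and that $\varphi(x)=0$ whenever $|x|$ is sufficiently negative.
Then there is a linear functional $\Phi$ on $\FF$ with $\Phi(F(x))=\varphi(x)$
for all $x$.
\end{lemma}

\Proof
Since $F(ae_1)$ is monic of degree $a$, each $f\in\FF$ has a unique expansion
$f=\sum_{a\le d}c_aF(ae_1)$. Set $\Phi(f)=\sum_ac_a\varphi(ae_1)$, a finite sum.
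The function $\psi(x)=\varphi(x)-\Phi(F(x))$ satisfies \eqref{Eq:Rec}.
It vanishes at every $ae_1$, and whenever $|x|$ is sufficiently negative.
Suppose that it vanishes for $|x|<d$. Then \eqref{Eq:Rec} gives
$\psi(x)=\psi(x-\beta_i)$ for $|x|=d$ and all $i$.
Thus $\psi$ is constant on $\{x:|x|=d\}$, where it equals $\psi(de_1)=0$.
\cqfd

By Lemma~\ref{Lem:NRec}, this applies to $x\mapsto N(x,y)$ for each fixed $y$.
It also applies to $y\mapsto N(x,y)|_{q\to1/q}$ for each fixed $x$.

\begin{corollary}\label{Cor:Van}
If $x$ and $y$ are admissible, then $N(x,y)=0$.
\end{corollary}

\Proof
The $F(ae_1)$ with $a\ge0$ form a basis of the symmetric Laurent polynomials.
By Lemmas \ref{Lem:Adm}(1) and \ref{Lem:Fun}, applied first in $x$ and then in $y$,
$N(x,y)$ is a linear combination of the $N(ae_1,be_1)$ with $a,b\ge0$.
By Lemma~\ref{Lem:Supp}(1) with $m=1$, only $\nu=0$ could contribute to such a sum.
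This is impossible, because $|\nu|=a+b+1>0$.
\cqfd

\section{Proving the fermionic expressions}\label{Sec:Proof}

\subsection{Removing the negative terms}

\begin{lemma}\label{Lem:NM}
Let $m\ge2$, and let $x$ and $y$ have height at most $m$.
Suppose that $x$ and $y^{\le m-1}$ are admissible, and that $x_m+y_m\le0$.
Then $N(x,y)=M(x,y)$.
\end{lemma}

\Proof
Put $K=x+y$. By Lemma~\ref{Lem:Supp}, we may restrict to $\nu$ of height at most
$m-1$. Since $|K-\nu|=-1$, we have
\begin{equation}\label{Eq:P}
P_j=-1-\sum_{i>j}(i-j)(K_i-\nu_i),\qquad
\nu_j=K_j+P_{j-1}-2P_j+P_{j+1}.
\end{equation}
In particular, $P_j=-1$ for $j\ge m$, and $P_{m-1}=-1-K_m\ge-1$.

Consider the terms in which some $P_k\le-2$. Group them according to the largest
such $k$, which is at most $m-2$, and according to the entries $\nu_i$ with $i>k$.
By \eqref{Eq:P}, these entries determine $P_j$ for all $j\ge k$.
So a group consists of \emph{all} choices of $\nu'=\nu^{\le k}$ with the required
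value of $|\nu'|$. We show that each group sums to zero.

Fix a group. Choose integers $a,a',b,b'\ge0$ with
\[
a+a'=P_{k+1}+1,\qquad b+b'=-P_k-1,
\]
and set
\[
x'=x^{\le k}+ae_k+be_{k+1},\qquad y'=y^{\le k}+a'e_k+b'e_{k+1}.
\]
Compare the two vectors
\[
R=\sum_{i>k}(K_i-\nu_i)e_i,\qquad R'=(P_{k+1}+1)e_k-(P_k+1)e_{k+1}.
\]
By \eqref{Eq:P}, both have $\sum_iR_i=P_{k+1}-P_k$ and $\sum_i(i-k)R_i=-P_k-1$.
Hence $|R|=|R'|$, and $(R,e_i)=(R',e_i)$ for $i\le k$. It follows that
\[
|x'+y'-\nu'|=-1,\qquad (x'+y'-\nu',e_i)=P_i\quad(i\le k).
\]
By Lemma~\ref{Lem:Supp}(1), the sum $N(x',y')$ therefore runs over the same vectors
$\nu'$ as the group, with the same first $k$ $q$-binomials.
The two exponents differ by a constant, because $(\nu',e_i)=|\nu'|$ for $i\ge k$.
Thus the group sums to
\begin{equation}\label{Eq:Group}
q^{\mathrm{const}}\;N(x',y')\prod_{i>k}\qb{P_i+\nu_i}{\nu_i}.
\end{equation}

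Let $\eta\in\{0,1,2\}$ be the number of the entries $x_k,y_k$ that equal $-1$.
We have $a+b+a'+b'=P_{k+1}-P_k\ge1$.
If $P_{k+1}-P_k\ge\eta$, then Lemma~\ref{Lem:Adm}(3) allows us to choose
$a,a',b,b'$ so that $x'$ and $y'$ are both admissible.
Then \eqref{Eq:Group} vanishes by Corollary~\ref{Cor:Van}.

Otherwise $\eta=2$, $P_k=-2$ and $P_{k+1}=-1$. Since $k+1\le m-1$,
Lemma~\ref{Lem:Adm}(2) gives $K_{k+1}\ge2$. Then \eqref{Eq:P} gives
$\nu_{k+1}=K_{k+1}+P_{k+2}\ge1$, and the factor $i=k+1$ of \eqref{Eq:Group} vanishes.
\cqfd

\subsection{The dual basis}

\begin{lemma}\label{Lem:Dual}
For $m\ge2$ and $n,n'\ge0$, we have $N(\kappa(m,n'),\sigma(m,n))=\delta_{n,n'}$.
\end{lemma}

\Proof
Here $|\nu|=n'-n$. The sum is empty if $n'<n$, and has the single term $\nu=0$
if $n'=n$. So let $n'>n$. Write $n'=mn_1'+n_0'$ with $0\le n_0'<m$, and put
$\vartheta=\theta(m-1,m-1-n_0)$.

If $n_1'>n_1$, then Lemma~\ref{Lem:Supp}(2) makes the sum proportional to
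\[
N\bigl(\theta(m,n_0')+(n_1'-n_1-1)e_m,\ \vartheta\bigr).
\]
This vanishes by Corollary~\ref{Cor:Van}.

If $n_1'=n_1$, then the sum is proportional to $N(x,\vartheta-e_m)$ with
$x=\theta(m,n_0')$. Since $x_m\le1$, Lemma~\ref{Lem:NM} replaces $N$ by $M$.
Take $\nu\ne0$ of height at most $m-1$, and let $h$ be maximal with $\nu_h>0$. Then
\[
P_h=(x,e_h)+(\vartheta,e_h)-h-|\nu| .
\]
It suffices to show that $P_h<0$, for then the $h$th primed $q$-binomial vanishes.

Suppose that one of $x$ and $\vartheta$ has the form $\theta_{0,v}$.
Then \eqref{Eq:Pair} gives $P_h\le\lfloor h/2\rfloor-|\nu|<0$, because $|\nu|\ge h$.
If neither has this form, then $x=\theta_{u,m}$ and $\vartheta=\theta_{u',m-1}$ for
some $u,u'$. Now \eqref{Eq:Pair} gives
\[
(x,e_h)+(\vartheta,e_h)\le|x|+|\vartheta|
-\Bigl\lceil\frac{m-h}2\Bigr\rceil-\Bigl\lceil\frac{m-1-h}2\Bigr\rceil
=|x|+|\vartheta|-(m-h).
\]
Hence $P_h\le|x|+|\vartheta|-m-|\nu|=-1$.
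\cqfd

\subsection{The expansion}

The following result is more general than Theorem~\ref{Thm:Main}, since it allows
operators $T_i$ of several different levels.

\begin{theorem}\label{Thm:Gen}
Let $m\ge2$, and let $x$ be admissible of height at most $m-1$. Then
\[
F(x)=\sum_{n\ge0}M(x,\sigma(m,n))\,\chi_{m,n}.
\]
\end{theorem}

\Proof
By Lemma~\ref{Lem:Adm}(1), $F(x)=\sum_{n'\ge0}c_{n'}\chi_{m,n'}$ is a finite sum.
Apply the functional that Lemma~\ref{Lem:Fun} attaches to $N(\,\cdot\,,\sigma(m,n))$.
By \eqref{Eq:Mono} and Lemma~\ref{Lem:Dual}, this gives $c_n=N(x,\sigma(m,n))$.
Lemma~\ref{Lem:NM} replaces $N$ by $M$.
\cqfd

\noindent\emph{Proof of Theorem~\ref{Thm:Main}: }
Take $x=\kappa(\ell,s)$ in Theorem~\ref{Thm:Gen}, and compare with \eqref{Eq:Def}
using \eqref{Eq:Mono}. For $1\le i<m$, equations \eqref{Eq:Pair} and \eqref{Eq:KS} give
\[
(\kappa(\ell,s),e_i)=\lambda_i,\qquad (\sigma(m,n),e_i)=-\tau_i .
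\]
Also $|\nu|=s-n$. By Lemma~\ref{Lem:Supp}(1), only $\nu$ of height at most $m-1$
contribute, and the factors with $i\ge m$ then equal $1$.
Thus $M(x,\sigma(m,n))$ is the right side of \eqref{Eq:Main}.
\cqfd

\subsection{The generating series}

\noindent\emph{Proof of Corollary~\ref{Cor:Hyp}: }
Fix $n$ and $s_0$, and take $s_1,\nu_2,\dots,\nu_{m-1}$ as summation variables.
Then $k=s-n$, $\nu_1$ and all the $P_i$ are affine-linear in them.
Splitting the sum according to the set of $i$ with $P_i=-1$ proves the claim for
$G^{\ell\to m}_n$.

If $\ell=1$, then $\lambda_i=s=n+\sum_jN_j$, and so
$P_i=n-\tau_i+N_{i+1}+\dots+N_{m-1}$. This is non-negative, because $\tau_i\le n$.
Since $\sum\min(i,j)\nu_i\nu_j=\sum N_i^2$, we obtain \eqref{Eq:One}.

For the weighted series, put $r=m-1$. When $|\nu|=k$, the exponent in
\eqref{Eq:Main} is $(k^2+2\tau_rk)/r+\widetilde E$, where
\[
\widetilde E=\sum_{i,j<r}\Bigl(\min(i,j)-\frac{ij}r\Bigr)\nu_i\nu_j
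+2\sum_{i<r}\Bigl(\tau_i-\frac{i\tau_r}{r}\Bigr)\nu_i .
\]
The quadratic part is the inverse Cartan matrix of type $A_{r-1}$.
So $\widetilde E$ is bounded below, and its values lie in $\frac1r\ZZ$.

Now replace $k$ by $k+\ell r$ and $\nu_r$ by $\nu_r+\ell$.
This fixes $\widetilde E$, and adds $r\min(i,\ell)-\ell i\ge0$ to each $P_i$.
Moreover, $P_r=n_1\ge0$ by \eqref{Eq:P}. Hence non-zero terms remain non-zero.
The least value of $\widetilde E$ on the non-zero terms is therefore non-increasing
along each residue class of $k$ modulo $\ell r$, and so is eventually constant.
No cancellation occurs in \eqref{Eq:Main}.
Thus, on each class and for large $k$, the lowest power of $q$ has an exponent that
is a quadratic polynomial in $k$. Dividing by this power preserves the
hypergeometric form, and the remaining values of $k$ are finite in number.
\cqfd

\section{Consecutive levels via half-lattice paths}\label{Sec:Paths}

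Fix $m\ge2$. Consider paths made of up, flat and down steps, on the integer heights
$0\le j\le m/2$, with no flat step at height $m/2$.
If each step is split in two, a flat step becoming a rise followed by a fall,
these are the half-lattice paths of \cite{JM}, in the orientation of \cite{BMW}.

Call a step \emph{slack} if it is flat, or if it is a down step that immediately
follows an up step. The slack steps correspond to the peaks of the half-lattice path.
Let $\rho(p)$ be the number of steps of the path $p$ that are not slack.
A slack step that is preceded by exactly $\rho$ non-slack steps is given weight $2\rho$
if it is flat, and $2\rho-1$ otherwise. Let $\mathrm{wt}(p)$ be the sum of these weights.
If $p$ ends at height $j$, set $n(p)=m\rho(p)-j$ when its last step is up, and
$n(p)=m\rho(p)+j$ otherwise.

\begin{theorem}\label{Thm:Paths}
Write $s=(m-1)L+h$ with $L\ge0$ and $2|h|\le m-1$. Then
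\[
[D(m-1,s):D(m,n)]_q=\sum_p q^{(m-1)(L^2+\rho(p)^2)+2Lh-2n\rho(p)-\mathrm{wt}(p)}.
\]
The sum is over the paths $p$ of $L$ steps that start at height $|h|$ and have $n(p)=n$.
If $h<0$, the first step must not be down.
\end{theorem}

\Proof
Let $W_j=\pi_1\pi_0^{(m)}z^j=\sum_{i=0}^{m-2j}t^iV_{j+i}$ for $0\le2j\le m+1$. Then
\begin{align*}
T_{m-1}V_j&=t\,T_mV_{j-1}+V_j+tW_{j+1} &&(0\le2j\le m-1),\\
T_{m-1}W_j&=T_m\bigl(tV_{j-1}+t^2V_j+t^3W_{j+1}\bigr)&&(2\le2j\le m).
\end{align*}
The three terms correspond to a down, a flat and an up step from height $j$, and terms
for forbidden steps are omitted.
The first line follows from \eqref{Eq:Leib} and $zV_j=V_{j-1}+z^{j+1}$.
The second is \eqref{Eq:Alt} with $(u,v)=(m-2j,m)$.

To a path $p$ ending at height $j$, attach the polynomial $T_m^{\rho(p)-1}W_j$ if its last
step is up, and $T_m^{\rho(p)}V_j$ otherwise. Call this polynomial $f_p$.
Since $T_{m-1}T_m^\rho=t^{2\rho}T_m^\rho T_{m-1}$, the two relations express $T_{m-1}f_p$
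as a sum over the extensions of $p$ by one step. A non-slack step carries the factor
$t^{2\rho(p)+1}$, and a slack step carries $t$ raised to its weight.

By \eqref{Eq:Small} and \eqref{Eq:Step}, $t^{(m-1)L^2+2Lh}\chi_{m-1,s}$ equals
$T_{m-1}^LV_h$ if $h\ge0$. If $h<0$, it equals
\[
T_{m-1}^{L-1}\pi_1\pi_0^{(m-1)}z^{|h|}=T_{m-1}^{L-1}(V_{|h|}+tW_{|h|+1}).
\]
In both cases, induction on $L$ gives
\[
t^{(m-1)L^2+2Lh}\chi_{m-1,s}=\sum_pt^{\rho(p)^2+\mathrm{wt}(p)}f_p ,
\]
where the sum is over the paths of the theorem, with $n(p)$ unrestricted.
Finally, \eqref{Eq:Small} and \eqref{Eq:Step} give
$f_p=t^{2n(p)\rho(p)-m\rho(p)^2}\chi_{m,n(p)}$.
\cqfd

\section{Discussion}

Theorem~\ref{Thm:Main} determines every graded multiplicity in the Demazure flags of
\cite{BCK}. It needs only $m-2$ free summation variables, whatever the lower level
$\ell$ may be. Its proof uses a duality between adjacent levels: the functional that
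extracts $\chi_{m,n}$ is described by the alternating vector of a Demazure module of
level $m-1$.

We have not treated the other maximal parabolic subalgebra of $A_2^{(2)}$, nor the
algebras $A_{2r}^{(2)}$ with $r>1$. For the latter, difference operators are available
\cite{DK3}, but we do not know which Demazure characters are monomials in them.
It would also be interesting to extend Theorem~\ref{Thm:Paths} to a single path model
for arbitrary $\ell<m$.

\appendix
\section{Proof of the operator relations}

Write $T_aT_b=\sum_{k=-2}^2c_k(z)\Gamma^k$. Then $c_{-k}(z)=c_k(1/z)$, and
\begin{gather*}
c_2=\sA_a(z)\sA_b(t^2z),\qquad c_1=\sA_a(z)\sB(t^2z)+\sB(z)\sA_b(z),\\
c_0=\sB(z)^2+\sA_a(z)\sA_b(t^{-2}z^{-1})+\sA_a(z^{-1})\sA_b(t^{-2}z).
\end{gather*}
We use $\sA_{m+1}(z)=tz\,\sA_m(z)$, together with
\begin{gather}
(1-t^3z)\sB(t^2z)=\frac{-tz}{1-tz}=(t^2-tz)\sB(z),\label{Eq:A1}\\
(1-t^4z^2)\,\sA_m(z)\sA_m(t^{-2}z^{-1})=\frac{-tz}{(1-tz)^2(1-z^{-2})},\label{Eq:A2}\\
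\pi_1\frac1{(1-tz)^2}=\frac{\partial}{\partial t}\bigl(t\,\sB\bigr)=(1-t^2)\sB^2.\label{Eq:A3}
\end{gather}
Each follows directly from the definitions.

In $T_mT_{m+1}-t^2T_{m+1}T_m$, with $m\ge0$, the coefficient of $\Gamma^2$ is zero.
That of $\Gamma$ is
\[
\sA_m(z)\bigl((1-t^3z)\sB(t^2z)-(t^2-tz)\sB(z)\bigr),
\]
which vanishes by \eqref{Eq:A1}.
By \eqref{Eq:A2}, the coefficient of $\Gamma^0$ is $(1-t^2)\sB^2-\pi_1(1-tz)^{-2}$,
which vanishes by \eqref{Eq:A3}.

In $T_m^2-t^2T_{m+1}T_{m-1}$, with $m\ge1$, the coefficient of $\Gamma^2$ is again zero.
By \eqref{Eq:A1}, that of $\Gamma$ is
\[
\sA_m(z)\bigl((1-t^3z)\sB(t^2z)+(1-t/z)\sB(z)\bigr)=\sA_m(z).
\]
By \eqref{Eq:A2} and \eqref{Eq:A3}, that of $\Gamma^0$ is
\[
(1-t^2)\sB^2-\pi_1\frac{tz}{(1-tz)^2}=\pi_1\frac1{1-tz}=\sB .
\]
These are the coefficients of $T_m$, and Lemma~\ref{Lem:Q} follows.

\begin{thebibliography}{99}

\bibitem{Joseph}
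A.~Joseph, Modules with a Demazure flag, in: Studies in Lie Theory,
Progr. Math. 243, Birkh\"auser, 2006, pp.~131--169.

\bibitem{Naoi}
K.~Naoi, Weyl modules, Demazure modules and finite crystals for non-simply laced type,
Adv. Math. 229 (2012) 875--934.

\bibitem{CSSW}
V.~Chari, L.~Schneider, P.~Shereen, J.~Wand, Modules with Demazure flags and character
formulae, SIGMA 10 (2014) 032.

\bibitem{BCSV}
R.~Biswal, V.~Chari, L.~Schneider, S.~Viswanath, Demazure flags, Chebyshev polynomials,
partial and mock theta functions, J. Combin. Theory Ser. A 140 (2016) 38--75.

\bibitem{BK}
R.~Biswal, D.~Kus, A combinatorial formula for graded multiplicities in excellent
filtrations, Transform. Groups 26 (2021) 81--114.

\bibitem{BCK}
R.~Biswal, V.~Chari, D.~Kus, Demazure flags, $q$-Fibonacci polynomials and
hypergeometric series, Res. Math. Sci. 5 (2018); arXiv:1607.01069.

\bibitem{BCKV}
M.~Brito, V.~Chari, D.~Kus, R.~Venkatesh, Quantum affine algebras, graded limits,
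and flags, arXiv:2204.11027.

\bibitem{BMW}
O.~Blondeau-Fournier, P.~Mathieu, T.~A.~Welsh, A quartet of fermionic expressions for
$M(k,2k\pm1)$ Virasoro characters via half-lattice paths,
Nucl. Phys. B 924 (2017) 643--683.

\bibitem{HKOTT}
G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi, Z.~Tsuboi, Paths, crystals and fermionic
formulae, in: MathPhys Odyssey 2001, Birkh\"auser, 2002, pp.~205--272.

\bibitem{KV}
D.~Kus, R.~Venkatesh, Twisted Demazure modules, fusion product decomposition and twisted
$Q$-systems, arXiv:1409.1201.

\bibitem{DK3}
P.~Di Francesco, R.~Kedem, Macdonald duality and the proof of the quantum $Q$-system
conjecture, arXiv:2112.09798.

\bibitem{DK1}
P.~Di Francesco, R.~Kedem, Proof of the combinatorial Kirillov--Reshetikhin conjecture,
Int. Math. Res. Not. (2008) rnn006.

\bibitem{DK2}
P.~Di Francesco, R.~Kedem, Quantum cluster algebras and fusion products, arXiv:1109.6261.

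\bibitem{Lin}
M.~S.~Lin, Twisted fusion products and quantum twisted $Q$-systems, arXiv:2410.08657.

\bibitem{Biswal}
R.~Biswal, Graded characters, Demazure multiplicities, and Chebyshev polynomials,
arXiv:2604.17437.

\bibitem{BOZ}
R.~Biswal, K.~Ono, J.~Zhang, Chebyshev quotients, Demazure multiplicities, and Dyck-path
models, arXiv:2604.25246.

\bibitem{Kumar}
S.~Kumar, Demazure character formula in arbitrary Kac--Moody setting,
Invent. Math. 89 (1987) 395--423.

\bibitem{Mathieu}
O.~Mathieu, Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales,
Ast\'erisque 159--160 (1988).

\bibitem{JM}
P.~Jacob, P.~Mathieu, A new path description for the $\mathcal M(k+1,2k+3)$ models and
the dual $\mathcal Z_k$ graded parafermions, J. Stat. Mech. (2007) P11005.

\end{thebibliography}
\end{document}
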